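\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.4cm]{geometry}
\newcommand{\eqdef}{\stackrel{\text{def}}{=}}
\newcommand{\bm}{\boldsymbol}
\newcommand{\la}{\bm{\lambda}}
\newcommand{\lb}{\bar{\bm{\lambda}}}
\newcommand{\de}{\bm{\delta}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\tw}{\mathfrak{t}}
\newcommand{\W}{\mathrm{W}}
\newcommand{\DC}{\mathrm{DC}}
\newcommand{\KA}{\mathrm{KA}}
\newcommand{\vv}{\mathrm{v}}
\numberwithin{equation}{section}
\newtheorem{prop}{Proposition}[section]

\begin{document}

\title{\bf Pseudo virtual states and Krein-Adler transformations:\\
the equivalence from one operator identity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

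\begin{abstract}
Odake and Sasaki showed, for eleven shape-invariant potentials, that adding
levels with {\em pseudo virtual states} gives the same system as deleting
levels by a Krein-Adler transformation at {\em shifted parameters}.
We derive their theorem from the observation that two monic differential
operators have the same kernel. The second coefficient of the resulting
identity gives the equality of the potentials and the polynomial Wronskian
identities. The argument treats all the potentials and all sets of seeds at
once, with no induction on Wronskians and no intermediate mixed Wronskians.
\end{abstract}

\section{Introduction}
\label{sec:intro}

A shape-invariant Hamiltonian \cite{infhul,genden,susyqm} has two natural
families of polynomial type solutions. One consists of the eigenfunctions.
The other, obtained by twisting the parameters, consists of the pseudo
virtual state wavefunctions. Used as seeds of a Darboux-Crum transformation
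\cite{crum}, the former delete levels \cite{krein,adler} and the latter add
levels below the groundstate. Odake and Sasaki \cite{os} proved for eleven
potentials that the second operation is an instance of the first, with
shifted parameters and a complementary set of seeds. They settle the case of
one seed by showing that two polynomials obey the same differential equation
and appealing to the uniqueness of its polynomial solution. They then proceed
by induction, using Jacobi's identity for a Wronskian of Wronskians.

For the Hermite polynomials the underlying identity is also found in
\cite{fhv}, and related identities for the classical and classical discrete
polynomials are in \cite{cd}. G\'omez-Ullate, Grandati and Milson
\cite{ggm14} treated shape-invariant potentials by means of a reverse shape
invariance and chains with repeated seeds. The simplest earlier proofs known
to us shift the parameters one unit at a time, which is usually pictured as
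moving the origin of a Maya diagram \cite{takemura,odake,ggmH,ggmLJ,cip}.
They introduce Wronskians containing seeds of both families, prove a rule for
each of two kinds of elementary move, and iterate while following the indices
and the prefactors.

In this paper we make the whole shift at once. Let $\cC^{\DC}$ and
$\cC^{\KA}$ be the Crum operators of the two transformations, and let $\cL$
be the product of the lowering operators that leads from the shifted
Hamiltonian $\cH_0$ to the original one. We show that
\begin{equation*}
  \cC^{\DC}\,\cL=\cC^{\KA}\,p(\cH_0)
\end{equation*}
for an explicit polynomial $p$, because the two sides annihilate the same
functions. The theorem is then read off from this identity. The only input
that depends on the potential is its classical factorisation and the fact
that the twist reverses the sign of the prepotential.

The ingredients have precedents. Identifying an operator by its kernel is a
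standard route to Crum's formulas. That an intertwiner which annihilates both
solutions at one energy $\varepsilon$ contains the factor $\cH-\varepsilon$ is
part of the strip-off theorem of Andrianov and Sokolov \cite{as}. The closest
work is that of Cari\~nena, Inzunza and Plyushchay \cite{cip,ip1,ip2} on the
harmonic and radial oscillators. They use such pairs of solutions in the
stepwise argument, and they observe that second solutions are mapped into the
kernel of the adjoint intertwiner. With the equivalence in hand, they also
obtain operator identities relating the two intertwiners, ladder operators
and polynomials in the Hamiltonian. We therefore claim no novelty for
identities of this kind for the oscillators. Our contribution is to prove the
identity first, for all eleven systems, and to deduce the equivalence from it.

Section \ref{sec:gen} fixes the notation for Crum operators and quotes the
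Krein-Adler criterion. Section \ref{sec:sys} defines the eleven systems and
their seeds. The theorem is stated and proved in section \ref{sec:main}, and
section \ref{sec:sum} contains some comments.

\section{Darboux-Crum \& Krein-Adler Operators}
\label{sec:gen}

\subsection{General structure}

We work with analytic functions on an open interval and write
$\partial=d/dx$. Such functions $u_1,\ldots,u_r$ are linearly independent
exactly when their Wronskian
$\W=\W[u_1,\ldots,u_r]=\det(\partial^{j-1}u_k)$ is not identically zero. The
empty Wronskian is $1$. The {\em Crum operator} $\cC$ of independent seeds
$u_1,\ldots,u_r$ is defined by $\cC y\eqdef\W[u_1,\ldots,u_r,y]/\W$.
It annihilates the seeds, and expansion along the last column gives
\begin{equation}
  \cC=\partial^r-\frac{\W'}{\W}\,\partial^{r-1}+\cdots.
  \label{crumop}
\end{equation}
If the seeds solve a Schr\"odinger equation with potential $U$, the
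Darboux-Crum transformation replaces $U$ by $U-2\partial^2\log|\W|$ and a
solution $y$ by $\cC y$ \cite{crum}.

We shall use one elementary principle: {\em two monic differential operators
of order $r$ that annihilate the same $r$ independent functions are equal}.
Indeed, a non-zero difference would have order less than $r$. It could not
have $r$ independent solutions on a subinterval where its coefficients are
regular and its leading coefficient does not vanish.

\subsection{Non-singularity}

The transformed potential has a double pole at each zero of $\W$ and is
regular elsewhere. For bound state seeds the absence of zeros is decided by
the classical theorem of Krein and Adler \cite{krein,adler}
(see also \cite{ggm14,gfgu}).

\medskip\noindent
{\bf Krein-Adler theorem.}
{\em Let $\phi_0,\phi_1,\ldots$ be the bound states, finite or infinite in
number and ordered by energy, of $-\partial^2+U$ with $U$ smooth on an open
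interval and with Dirichlet boundary conditions. For distinct indices
$e_1,\ldots,e_r$, the Wronskian $\W[\phi_{e_1},\ldots,\phi_{e_r}]$ has no zero
in the interval if and only if $\prod_{j=1}^r(m-e_j)\ge0$ for all
$m\in\mathbb{Z}_{\ge0}$.}

\medskip\noindent
As in \cite{os}, this is used only for the non-singularity statement. It
plays no part in the equivalence.

\section{The Eleven Shape-invariant Systems}
\label{sec:sys}

We keep the notation and the labels of \cite{os}, and also its standing
assumption that the parameters $g,h$ are not in $\frac12\mathbb{Z}$.
The parameter $\mu$ is non-zero.

\subsection{Eigenfunctions}

Each system is given by a prepotential $w(x;\la)$ and a shift $\de$, listed
in Table \ref{tab:w}:
\begin{equation*}
  \cA(\la)=\partial-w',\quad \cA(\la)^\dagger=-\partial-w',\quad
  \cH(\la)=\cA(\la)^\dagger\cA(\la)=-\partial^2+U(x;\la),\quad \phi_0=e^{w}.
\end{equation*}
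The energies are $\cE_n=2n$ for (H) and
$\cE_n(\la)=\rho(\la+n\de)-\rho(\la)$ otherwise. Hence
\begin{equation}
  \cE_{m+n}(\la)=\cE_m(\la)+\cE_n(\la+m\de)\qquad(m,n\in\mathbb{Z}).
  \label{add}
\end{equation}
With $\eta(x)$ and the polynomials $P_n$ of Table \ref{tab:P}, the solutions
of $\cH\phi_n=\cE_n\phi_n$ are
\begin{equation}
  \phi_n(x;\la)=P_n\bigl(\eta(x);\la\bigr)\times
  \begin{cases}
  \phi_0(x;\la)&\text{Group A},\\
  \phi_0(x;\la+n\de)&\text{Group B},
  \end{cases}
  \qquad n\in\mathbb{Z}_{\ge0}.
  \label{groups}
\end{equation}
For $\la$ in the range of Table \ref{tab:w}, the bound states are those
$\phi_n$ for which $\la+n\de$ is also in the range. Outside the range we use
the same formulas. No $\phi_n$ vanishes identically, since a Jacobi
polynomial can do so only when both of its parameters are integers.

\begin{table}[t]
\centering\footnotesize
\renewcommand{\arraystretch}{1.25}
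\setlength{\tabcolsep}{4pt}
\begin{tabular}{lllllll}
\hline
&$\la$&$\de$&interval&$w(x;\la)$&$\rho(\la)$&range\\
\hline
H&none&none&$\mathbb{R}$&$-x^2/2$&&\\
L&$g$&$1$&$(0,\infty)$&$-x^2/2+g\log x$&$4g$&$g>\frac12$\\
J&$(g,h)$&$(1,1)$&$(0,\frac\pi2)$&$g\log\sin x+h\log\cos x$&$(g+h)^2$
 &$g,h>\frac32$\\
M&$(h,\mu)$&$(-1,0)$&$\mathbb{R}$&$hx-\mu e^x$&$-h^2$&$h,\mu>0$\\
s&$h$&$-1$&$\mathbb{R}$&$-h\log\cosh x$&$-h^2$&$h>0$\\
hst&$(h,\mu)$&$(-1,0)$&$\mathbb{R}$&$-h\log\cosh x-\mu\arctan\sinh x$&$-h^2$
 &$h,\mu>0$\\
hDPT&$(g,h)$&$(1,-1)$&$(0,\infty)$&$g\log\sinh x-h\log\cosh x$&$-(h-g)^2$
 &$h>g>\frac12$\\
\hline
C&$g$&$1$&$(0,\infty)$&$g\log x-x/g$&$-1/g^2$&$g>\frac12$\\
K&$(g,\mu)$&$(1,0)$&$(0,\pi)$&$g\log\sin x-\mu x/g$&$g^2-\mu^2/g^2$
 &$g>\frac32,\ \mu>0$\\
RM&$(h,\mu)$&$(-1,0)$&$\mathbb{R}$&$-h\log\cosh x-\mu x/h$&$-h^2-\mu^2/h^2$
 &$h>\sqrt\mu>0$\\
Kh&$(g,\mu)$&$(1,0)$&$(0,\infty)$&$g\log\sinh x-\mu x/g$&$-g^2-\mu^2/g^2$
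 &$\sqrt\mu>g>\frac12$\\
\hline
\end{tabular}
\caption{The prepotentials. The first seven form Group A and the last four
Group B.}
\label{tab:w}
\end{table}

\begin{table}[t]
\centering\footnotesize
\renewcommand{\arraystretch}{1.45}
\begin{tabular}{llll}
\hline
&system&$\eta(x)$&$P_n(\eta;\la)$\\
\hline
H&harmonic oscillator&$x$&$H_n(\eta)$\\
L&radial oscillator&$x^2$&$L_n^{(g-1/2)}(\eta)$\\
J&Darboux-P\"oschl-Teller (DPT)&$\cos2x$&$P_n^{(g-1/2,\,h-1/2)}(\eta)$\\
M&Morse&$e^{-x}$&$(\eta/2\mu)^nL_n^{(2h-2n)}(2\mu/\eta)$\\
s&soliton&$\sinh x$
 &$(1+\eta^2)^{n/2}P_n^{(h-n,\,h-n)}\bigl(\eta/\sqrt{1+\eta^2}\bigr)$\\
hst&hyperbolic symmetric top II&$\sinh x$
 &$i^{-n}P_n^{(-h-1/2-i\mu,\,-h-1/2+i\mu)}(i\eta)$\\
hDPT&hyperbolic DPT&$\cosh2x$&$P_n^{(g-1/2,\,-h-1/2)}(\eta)$\\
\hline
C&Coulomb&$1/x$&$\eta^nL_n^{(2g-1)}\bigl(2/(\nu\eta)\bigr),\quad\nu=g+n$\\
K&Kepler, spherical&$\cot x$
 &$i^{-n}P_n^{(-\nu+i\mu/\nu,\,-\nu-i\mu/\nu)}(i\eta),\quad\nu=g+n$\\
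RM&Rosen-Morse&$\tanh x$
 &$P_n^{(\nu+\mu/\nu,\,\nu-\mu/\nu)}(\eta),\quad\nu=h-n$\\
Kh&Kepler, hyperbolic&$\coth x$
 &$P_n^{(-\nu+\mu/\nu,\,-\nu-\mu/\nu)}(\eta),\quad\nu=g+n$\\
\hline
\end{tabular}
\caption{The polynomial parts, in terms of the Hermite, Laguerre and Jacobi
polynomials.}
\label{tab:P}
\end{table}

We take as known the classical factorisation of these systems
\cite{infhul,susyqm}:
\begin{align}
  \cA(\la)\cA(\la)^\dagger&=\cH(\la+\de)+\cE_1(\la),
  \label{shape}\\
  \cA(\la)\phi_n(x;\la)&=f_n(\la)\,\phi_{n-1}(x;\la+\de),\qquad
  \cA(\la)\phi_0(x;\la)=0,
  \label{forward}\\
  \cA(\la)^\dagger\phi_{n-1}(x;\la+\de)&=b_{n-1}(\la)\,\phi_n(x;\la),
  \label{backward}
\end{align}
where $n\ge1$ and the constants satisfy $f_nb_{n-1}=\cE_n$. After the
prefactors are removed these relations are rational in $\la$, so they hold
outside the physical range as well.

\subsection{Pseudo virtual states}

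The twist is $\tw(\la)\eqdef\de-\la$, except that $\mu$ keeps its sign in
Group B. Put $\sigma=i$ for (H) and (L), and $\sigma=1$ otherwise. Up to a
constant phase, which is immaterial here, the pseudo virtual state
wavefunctions are
\begin{equation*}
  \tilde\phi_\vv(x;\la)\eqdef\phi_\vv\bigl(\sigma x;\tw(\la)\bigr)
  \qquad(\vv\in\mathbb{Z}_{\ge0}).
\end{equation*}
The parameter $\tw(\la+\de)=\tw(\la)-\de$ is $-\la$, with the same exception
for $\mu$. So every term of every prepotential in Table \ref{tab:w} changes
sign:
\begin{equation}
  w\bigl(\sigma x;\tw(\la+\de)\bigr)=-w(x;\la)+\text{constant}.
  \label{flip}
\end{equation}
Thus $\tilde\phi_0(x;\la+\de)\propto e^{-w(x;\la)}$, and the substitution
$x\to\sigma x$ turns $\cA(\tw(\la+\de))^\dagger$ into
$-\sigma^{-1}\cA(\la)$. The first fact, and \eqref{backward} at the parameter
$\tw(\la+\de)$, give
\begin{equation}
  \ker\cA(\la)^\dagger=\mathbb{C}\,\tilde\phi_0(x;\la+\de),\qquad
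  \cA(\la)\tilde\phi_\vv(x;\la)\in\mathbb{C}\,\tilde\phi_{\vv+1}(x;\la+\de).
  \label{raise}
\end{equation}
So $\cA$ lowers the index of an eigenfunction and raises that of a pseudo
virtual state. The constant in the second relation is
$-\sigma b_\vv(\tw(\la+\de))$, which is non-zero for generic $\la$. From
\eqref{add}, \eqref{shape} and \eqref{raise} it follows, for generic $\la$
and then by continuity, that $\tilde\phi_\vv$ solves the Schr\"odinger
equation of $\cH(\la)$ with energy $\cE_{-\vv-1}(\la)$.

\subsection{Polynomial parts of the Wronskians}

This subsection is needed only to express the result in terms of
polynomials. For a set $\cS=\{s_1,\ldots,s_r\}$ of indices put
\begin{equation*}
  \bar\Xi_\cS(\eta;\la)\eqdef\det\Bigl(\,\prod_{l=0}^{j-2}f_{s_k-l}(\la+l\de)
  \cdot P_{s_k-j+1}\bigl(\eta;\la+(j-1)\de\bigr)\Bigr)_{1\le j,k\le r},
\end{equation*}
with $P_n=0$ for $n<0$. Let $\cS^*=\{0,\ldots,r-1\}$ in Group A and
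$\cS^*=\cS$ in Group B. Row operations allow us to replace $\partial^{j-1}$ in
a Wronskian by $\cA(\la+(j-2)\de)\cdots\cA(\la)$. Apply \eqref{forward}, and
extract the prefactors \eqref{groups} from the rows (Group A) or the columns
(Group B):
\begin{equation}
  \W[\phi_{s_1},\ldots,\phi_{s_r}](x;\la)
  =\bar\Xi_\cS\bigl(\eta(x);\la\bigr)\prod_{k\in\cS^*}e^{w(x;\la+k\de)}.
  \label{Wphi}
\end{equation}
We have $\eta(\sigma x)=\tau\eta(x)$, with $\tau=i$ for (H), $\tau=-1$ for (L)
and $\tau=1$ otherwise. Define
$\xi_\vv(\eta;\la)\eqdef P_\vv(\tau\eta;\tw(\la))$ and
$\Xi_\cS(\eta;\la)\eqdef\bar\Xi_\cS(\tau\eta;\tw(\la))$. Twisting
\eqref{Wphi} and using \eqref{flip} gives
\begin{equation}
  \W[\tilde\phi_{s_1},\ldots,\tilde\phi_{s_r}](x;\la)
  \propto\Xi_\cS\bigl(\eta(x);\la\bigr)
  \prod_{k\in\cS^*}e^{-w(x;\la-(k+1)\de)}.
  \label{Wtphi}
\end{equation}
Up to constants, $\bar\Xi_\cS$ and $\Xi_\cS$ are the polynomials of
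\cite{os}. In Group A the tables show that
$\phi_0(x;\la+\de)/\phi_0(x;\la)=\eta'(x)/c$ for a numerical constant $c$.
Then \eqref{forward} reads $c\,\partial_\eta P_n(\la)=f_n(\la)P_{n-1}(\la+\de)$,
and so, with Wronskians taken in $\eta$,
\begin{equation}
  \bar\Xi_\cS\propto\W[P_{s_1},\ldots,P_{s_r}],\qquad
  \Xi_\cS\propto\W[\xi_{s_1},\ldots,\xi_{s_r}]\qquad(\text{Group A}).
  \label{groupA}
\end{equation}

\section{Main Results}
\label{sec:main}

Let $\cD=\{d_1,\ldots,d_M\}$ be a set of $M\ge0$ non-negative integers, and
let $N\ge0$ be an integer with $N\ge d_j$ for all $j$. Put
\begin{equation*}
  \bar d_j\eqdef N-d_j,\quad
  \bar\cD\eqdef\{0,\ldots,N\}\setminus\{\bar d_1,\ldots,\bar d_M\}
  =\{e_1,\ldots,e_{N+1-M}\},\quad
  \lb\eqdef\la-(N+1)\de.
\end{equation*}
Let $\W^\DC$, $\cC^\DC$ be the Wronskian and the Crum operator of the seeds
$\tilde\phi_d(x;\la)$, $d\in\cD$. Let $\W^\KA$, $\cC^\KA$ be those of the seeds
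$\phi_e(x;\lb)$, $e\in\bar\cD$. The two transformed systems have the
following potentials and solutions:
\begin{alignat*}{2}
  U^\DC&=U(x;\la)-2\partial^2\log|\W^\DC|,\qquad&
  U^\KA&=U(x;\lb)-2\partial^2\log|\W^\KA|,\\
  \Phi^\DC_n&=\cC^\DC\phi_n(x;\la),&
  \Phi^\KA_n&=\cC^\KA\phi_{N+1+n}(x;\lb),\\
  \breve\Phi^\DC_j&=\W[\tilde\phi_d:d\in\cD\setminus\{d_j\}](x;\la)/\W^\DC,
  \qquad&
  \breve\Phi^\KA_j&=\cC^\KA\phi_{\bar d_j}(x;\lb).
\end{alignat*}
Call $\la$ {\em generic} if the numbers $\varepsilon_k\eqdef\cE_k(\lb)$,
$k\ge0$, are distinct. By \eqref{add},
$\cE_{-\vv-1}(\la)=\varepsilon_{N-\vv}-\varepsilon_{N+1}$. So for generic
$\la$ the seeds in each family have distinct energies, and neither Wronskian
vanishes identically. The symbol $\propto$ then means equality up to a
non-zero constant. For other $\la$ we assume that the two systems are
defined, that is $\W^\DC,\W^\KA\not\equiv0$, and $\propto$ means linear
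dependence. This is the same thing whenever neither side vanishes.

The theorem of Odake and Sasaki \cite[Propositions 4.1 and 4.2]{os} consists
of the next two statements. They hold for each of the eleven systems.

\begin{prop}\label{prop:main}
Whether or not the potentials are singular,
\begin{align}
  U^\DC-\cE_{-N-1}(\la)&=U^\KA,\label{pot}\\
  \Phi^\DC_n&\propto\Phi^\KA_n\qquad(n\in\mathbb{Z}_{\ge0}),\label{eig1}\\
  \breve\Phi^\DC_j&\propto\breve\Phi^\KA_j\qquad(j=1,\ldots,M).\label{eig2}
\end{align}
If $\la$ and $\lb$ lie in the range of Table \ref{tab:w}, the potential is
non-singular if and only if
\begin{equation}
  \prod_{j=1}^{N+1-M}(m-e_j)\ge0\quad\text{for all }m\in\mathbb{Z}_{\ge0}.
  \label{nonsing}
\end{equation}
For $M=1$ this says that $d_1$ is even. In that case $\tilde\phi_{d_1}$ is
nodeless.
\end{prop}

\begin{prop}\label{prop:poly}
The polynomials of the two systems satisfy
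$\Xi_\cD(\eta;\la)\propto\bar\Xi_{\bar\cD}(\eta;\lb)$. In Group A this is the
identity
\begin{equation*}
  \W[\xi_{d_1},\ldots,\xi_{d_M}](\eta;\la)\propto
  \W[P_{e_1},\ldots,P_{e_{N+1-M}}](\eta;\lb).
\end{equation*}
\end{prop}

To prove them we join $\lb$ to $\la$ by the chain $\la_k\eqdef\lb+k\de$,
$0\le k\le N+1$. Write $w_k=w(x;\la_k)$ and $\cA_k=\cA(\la_k)$. By \eqref{add}
and \eqref{shape}, the Hamiltonians $\cH_k\eqdef\cH(\la_k)+\varepsilon_k$
satisfy
\begin{equation}
  \cH_k=\cA_k^\dagger\cA_k+\varepsilon_k,\qquad
  \cH_{k+1}=\cA_k\cA_k^\dagger+\varepsilon_k=\cH_k-2w_k''.
  \label{chain}
\end{equation}
In particular $\cA_k\cH_k=\cH_{k+1}\cA_k$. The ends of the chain are
$\cH_0=\cH(\lb)$ and $\cH_{N+1}=\cH(\la)-\cE_{-N-1}(\la)$. Put
$\cL\eqdef\cA_N\cdots\cA_1\cA_0$.

\begin{prop}\label{prop:op}
As differential operators,
\begin{equation}
  \cC^\DC\,\cL=\cC^\KA\prod_{j=1}^M(\varepsilon_{\bar d_j}-\cH_0).
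  \label{key}
\end{equation}
\end{prop}

In all three propositions, equalities and linear dependences are preserved
under limits in $\la$. Generic parameters are dense, because each
$\varepsilon_k-\varepsilon_l$ with $k\ne l$ is a non-zero rational function
of $\la$. We may therefore assume that $\la$ is generic, except in the final
paragraph on non-singularity.

\bigskip\noindent
\underline{first step} (proof of Proposition \ref{prop:op}) :
Both sides of \eqref{key} are monic of order $N+1+M$. Consider the following
solutions of $\cH_0y=\varepsilon_ky$:
\begin{itemize}
\item[(a)] for each $k\in\bar\cD$, the eigenfunction $\phi_k(x;\lb)$;
\item[(b)] for each $k=\bar d_j$, {\em all} solutions, which form a space of
dimension two.
\end{itemize}
As the energies are distinct, these span a space of dimension
$(N+1-M)+2M=N+1+M$. It suffices to show that both sides annihilate it.

On the right, the product annihilates (b). It multiplies each function in (a)
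by a constant, and $\cC^\KA$ annihilates the result.

On the left, $\cL$ annihilates (a): by \eqref{forward} the first $k$ factors
lower $\phi_k$ to a multiple of $\phi_0(x;\la_k)$, which $\cA_k$ annihilates.
For $y$ in (b), the function $z=\cA_{k-1}\cdots\cA_0y$ satisfies
$\cH_kz=\varepsilon_kz$, that is, $\cA_k^\dagger(\cA_kz)=0$. By \eqref{raise},
$\cA_kz$ is a multiple of $\tilde\phi_0(x;\la_{k+1})$, and the remaining
$N-k=d_j$ factors raise it to a multiple of $\tilde\phi_{d_j}(x;\la)$. This is
a seed of $\cC^\DC$, so $\cC^\DC\cL y=0$.\hfill$\square$

\bigskip\noindent
\underline{second step} (proof of Propositions \ref{prop:main} and
\ref{prop:poly}) :
Compare the coefficients of $\partial^{N+M}$ in \eqref{key}. We have
$\cL=\partial^{N+1}-(w_0'+\cdots+w_N')\partial^N+\cdots$, and the product on
the right has no term in $\partial^{2M-1}$. So \eqref{crumop} gives
$\partial\log|\W^\DC|+\sum_kw_k'=\partial\log|\W^\KA|$, that is,
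\begin{equation}
  \W^\KA\propto e^{w_0+\cdots+w_N}\,\W^\DC.
  \label{WW}
\end{equation}

{\em Potentials.} Summing \eqref{chain} over $k$ gives
$U(x;\lb)-2\sum_kw_k''=U(x;\la)-\cE_{-N-1}(\la)$. Together with \eqref{WW},
this is \eqref{pot}.

{\em Eigenfunctions.} Apply \eqref{key} to $\phi_{N+1+n}(x;\lb)$ and use
\eqref{forward}:
\begin{equation*}
  \prod_{k=0}^Nf_{N+1+n-k}(\la_k)\cdot\Phi^\DC_n
  =\prod_{j=1}^M(\varepsilon_{\bar d_j}-\varepsilon_{N+1+n})\cdot\Phi^\KA_n.
\end{equation*}
Both constants are non-zero, since $f_{N+1+n-k}(\la_k)$ is a factor of
$\varepsilon_{N+1+n}-\varepsilon_k$. This proves \eqref{eig1}. Next write
\eqref{WW} for $\cD\setminus\{d_j\}$ with the same $N$, which adds $\bar d_j$
to $\bar\cD$, and divide by \eqref{WW} for $\cD$. The exponential cancels and
\eqref{eig2} remains.

{\em Polynomials.} By \eqref{Wphi} and \eqref{Wtphi},
\begin{equation*}
  \W^\KA=\bar\Xi_{\bar\cD}(\eta;\lb)\prod_{k\in\bar\cD^*}e^{w_k},\qquad
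  \W^\DC\propto\Xi_\cD(\eta;\la)\prod_{k\in\cD^*}e^{-w_{N-k}}.
\end{equation*}
In either group, $\bar\cD^*$ and $\{N-k:k\in\cD^*\}$ partition
$\{0,\ldots,N\}$. So all the exponentials cancel in \eqref{WW}, leaving
$\Xi_\cD\propto\bar\Xi_{\bar\cD}$. With \eqref{groupA} this proves
Proposition \ref{prop:poly}.

{\em Non-singularity.} If $\la$ and $\lb$ are in the range, so is every
$\la_k$. Then $\phi_0,\ldots,\phi_N$ are the lowest bound states of
$\cH(\lb)$, and $\varepsilon_0<\cdots<\varepsilon_N$, so both systems are
defined. The Krein-Adler theorem gives the criterion \eqref{nonsing} for
$U^\KA$, and by \eqref{pot} for $U^\DC$. For $M=1$ the product in
\eqref{nonsing} is zero for $m\in\bar\cD$, is positive for $m>N$, and has the
sign $(-1)^{d_1}$ for $m=\bar d_1$. Since $\W^\DC=\tilde\phi_{d_1}$, the last
assertion of Proposition \ref{prop:main} follows.\hfill$\square$

\section{Summary and Comments}
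\label{sec:sum}

The equivalence of the two transformations comes from one property of the
operator $\cL$. At each energy $\varepsilon_k$ with $0\le k\le N$, it
annihilates the eigenfunction $\phi_k$ and sends every solution to a multiple
of the pseudo virtual state $\tilde\phi_{N-k}$. Using that pseudo virtual
state as a seed therefore removes both solutions at $\varepsilon_k$. This
contributes only the factor $\varepsilon_k-\cH_0$, which does not change the
potential. For the harmonic oscillator with $\cD=\{1\}$ and $N=1$, for
example, \eqref{key} reads
\begin{equation*}
  \Bigl(\partial-x-\frac1x\Bigr)(\partial+x)^2
  =\Bigl(\partial+x-\frac1x\Bigr)(\partial^2-x^2+1).
\end{equation*}

The proofs of \eqref{key} and \eqref{WW} apply to any chain \eqref{chain}
with distinct $\varepsilon_0,\ldots,\varepsilon_N$. One takes
$\cA_0^\dagger\cdots\cA_{k-1}^\dagger e^{w_k}$ in place of $\phi_k$ and
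$\cA_N\cdots\cA_{k+1}e^{-w_k}$ in place of $\tilde\phi_{N-k}$. Shape
invariance and the twist serve only to recognise these functions as classical
ones. We have not computed the constant in \eqref{WW} or treated mixed sets
of seeds. Neither is part of the theorem of \cite{os}, and for those
refinements we refer to \cite{takemura,ggmH,ggmLJ}.

\end{document}
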